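\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\surj}{\twoheadrightarrow}

\title[Profinite invariance of the Alexander polynomial]
{An elementary proof of the profinite invariance of the Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ueki's theorem that two knots whose groups have
isomorphic profinite completions have the same Alexander polynomial.
A pigeonhole argument replaces both the completed group ring and Fried's
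theorem on cyclic resultants. The proof shows more: a surjection between the
profinite completions forces one Alexander polynomial to divide the other.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A practical way to tell two knots apart is to find a finite group that is a
quotient of one knot group and not of the other. The finite quotients of the
group $\pi_K=\pi_1(S^3-K)$ of a knot $K$ are recorded by its profinite
completion $\wh{\pi}_K$, so one would like to know which classical invariants
can be read from $\wh{\pi}_K$. This article concerns the Alexander polynomial
$\Delta_K(t)$.

Boileau and Friedl \cite[Proposition 4.10]{BF} showed that $\wh{\pi}_K$
determines $\Delta_K(t)$ when no root of $\Delta_K(t)$ is a root of unity.
They combined Fox's formula for the homology of cyclic branched covers with a
theorem of Fried \cite{Fried}, which recovers a reciprocal polynomial from the
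absolute values of its cyclic resultants when none of them vanishes. Ueki
removed the restriction on the roots.

\begin{thm}[{Ueki \cite[Theorem 1.1]{Ueki1}}] \label{theorem}
Let $J$ and $K$ be knots in $S^3$. If $\wh{\pi}_J\cong\wh{\pi}_K$, then
$\Delta_J(t)$ and $\Delta_K(t)$ agree up to a unit of $\Z[t^{\pm1}]$.
\end{thm}

Ueki obtains an equality of ideals in the completed group ring
$\wh{\Z}[[t^{\wh{\Z}}]]$, shows that nonzero polynomials are not
zero-divisors in that ring, cancels the cyclotomic factors, and then applies
Fried's theorem. We need none of these steps. Our argument also works in one
direction at a time, and so it proves the following stronger statement, which
is well known for surjections of the knot groups themselves.

\begin{thm} \label{division}
Let $J$ and $K$ be knots in $S^3$. If there is a continuous surjective
homomorphism $\wh{\pi}_K\surj\wh{\pi}_J$, then $\Delta_J(t)$ divides
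$\Delta_K(t)$ in $\Z[t^{\pm1}]$.
\end{thm}

The difficulty is that such a map may send the homology class of a meridian to
the $v$-th power of that of a meridian, for an unknown unit $v$ of $\wh{\Z}$.
What the finite quotients say directly is that
\[
\Delta_J(x)=0\ \Longrightarrow\ \Delta_K(x^v)=0
\]
for every unit $x$ of a finite commutative ring. If all roots of $\Delta_J$
are roots of unity, the exponent $v$ is harmless. Otherwise we prove that
$v=\pm1$ by comparing sizes. Suppose for example that $\Delta_J(2)=0$. Then
$2^n-1$ divides the numerator of $\Delta_K(2^w)$ for every integer
$w\equiv v \pmod n$. The pigeonhole principle provides large $n$ for which
$|w|$ can be taken to be a small fraction of $n$. The numerator is then
smaller than $2^n-1$, so it vanishes. This leaves finitely many possibilities
for $w$, and it follows that $v$ is an ordinary integer.

Section \ref{ssPre} collects standard facts and discusses related work.
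Section \ref{ssAlg} carries out the size comparison for an arbitrary
algebraic root. Section \ref{ssTop} proves the displayed implication, and
Section \ref{ssPrf} deduces the theorems.

Throughout, $\Lambda=\Z[t^{\pm1}]$ and $\wh{\Z}=\varprojlim_n\Z/n\Z$. Rings
are commutative, and roots of Laurent polynomials are nonzero by convention.
If $x$ is a unit with $x^n=1$ and $v\in\wh{\Z}$, then $x^v$ means $x^w$ for
any integer $w\equiv v\pmod n$.

\section{Preliminaries} \label{ssPre}

The \emph{profinite completion} $\wh{\pi}$ of a group $\pi$ is the inverse
limit of its finite quotients. The image of $\pi$ is dense in $\wh{\pi}$, and
every homomorphism from $\pi$ to a finite or profinite group extends uniquely
to a continuous homomorphism on $\wh{\pi}$ \cite[\S3.2]{RZ}. Isomorphisms of
profinite groups are understood to be continuous. For finitely generated
$\pi$ this is no restriction, because every subgroup of finite index in
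$\wh{\pi}$ is open \cite{NS}.

Let $\mu_K\in\pi_K$ be a meridian of a knot $K$. It generates
$\pi_K/\pi_K'\cong\Z$, where a prime denotes the commutator subgroup. The
\emph{Alexander module} is $A_K=\pi_K'/\pi_K''$, with $t$ acting as
conjugation by $\mu_K$. It is presented over $\Lambda$ by a square matrix
$P_K(t)$ with determinant $\Delta_K(t)$, and we may normalize so that
\begin{equation} \label{normal}
\Delta_K(1)=1,\qquad \Delta_K(t^{-1})=\Delta_K(t);
\end{equation}
see \cite[\S8.C]{Rolfsen}.

We use the independence of the Fitting ideal from the presentation
\cite[\S20.2]{Eisenbud} in the following form.
\begin{itemize}
\item[(F)] Let $M$ be a module over a ring $R$, presented by a square matrix
$P$. If some $r$ generators of $M$ satisfy $r$ linear relations with
coefficient matrix $Q$, then $\det Q\in(\det P)R$.
\end{itemize}

The rest of this section describes related work and is not used in the proofs.
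The algebraic core of Ueki's proof, \cite[Lemma 3.6]{Ueki1}, has been applied
to hyperbolic $3$-manifolds by Liu \cite{Liu1} and to free-by-cyclic groups by
Hughes and Kudlinska \cite{HK}. Twisted and multivariable versions of Theorem
\ref{theorem} are studied in \cite{Ueki2} and \cite{CMUY}.

The results closest to our method concern the unit $v$. Suppose that
$f(t)$ and $f(t^v)$ generate the same ideal of $\wh{\Z}[[t^{\wh{\Z}}]]$ and
that some root of $f$ is not a root of unity. For monic reciprocal $f$, Liu
\cite[Lemma 6.1]{Liu2} proved that $v^2=1$, using a $p$-adic transcendence
theorem of Mahler. Hanany \cite[Theorems 1.2 and 1.4]{Hanany} added Schinzel's
theorem on primitive divisors and obtained $v=\pm1$ for general $f$. His
version for two polynomials, \cite[Corollary 1.5]{Hanany}, is deduced with the
help of Ueki's lemma, and so it also rests on Fried's theorem. The alternative
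``$v=\pm1$ or all roots are roots of unity'' is thus due to these authors.
Here we prove it first, by elementary means, and derive Ueki's theorem from it.

\section{Algebraic lemmas} \label{ssAlg}

We recall two textbook facts; see \cite[\S\S1.4--1.5]{BG}. Let $F$ be a number
field. Let $\nu$ run through the embeddings $\sigma\colon F\to\C$ and the
nonzero prime ideals $\p$ of the ring of integers of $F$, and put
$|y|_\sigma=|\sigma(y)|$ and $|y|_\p=(N\p)^{-\operatorname{ord}_\p y}$.
Complex conjugate embeddings are counted separately.

\begin{prop}[Product formula] \label{product}
Every nonzero $y\in F$ satisfies $\prod_\nu|y|_\nu=1$.
\end{prop}

\begin{prop}[Kronecker] \label{Kronecker}
A nonzero $y\in F$ with $|y|_\nu\le1$ for all $\nu$ is a root of unity.
\end{prop}

The first lemma finds moduli $n$ at which a given profinite integer has a
small residue. Its proof is Dirichlet's pigeonhole argument. Condition (b)
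serves only to deal with conjugates on the unit circle.

\begin{lem} \label{small}
Let $v\in\wh{\Z}$, let $m$ and $d$ be positive integers, and let $Z$ be a
finite set of complex numbers of modulus $1$ containing no root of unity.
Then there are $\delta>0$ and infinitely many positive multiples $n$ of $m$
such that
\begin{itemize}
\item[(a)] $v\equiv w\pmod n$ for some integer $w$ with $|w|\le n/d$;
\item[(b)] $|z^n-1|\ge\delta$ for all $z\in Z$.
\end{itemize}
\end{lem}

\begin{proof}
Put $L=m\cdot d!$ and choose $\varepsilon>0$ with $|z^L-1|\ge2\varepsilon$ for
all $z\in Z$. The powers of an element of a compact torus return arbitrarily
close to the identity infinitely often. Hence there are infinitely many
$j\ge1$ with $|z^{jL}-1|\le\varepsilon$ for all $z\in Z$. For such a $j$, the
number $N=(j+1)L$ satisfies
\[
|z^N-1|=|z^L(z^{jL}-1)+(z^L-1)|\ge\varepsilon\qquad(z\in Z).
\]

Take an integer $u\equiv v\pmod N$. Two of the $d+1$ numbers
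$0,u/N,\dots,du/N$ lie within $1/d$ of each other modulo $1$. So there are
integers $k$ and $a$ with $1\le k\le d$ and $|ku/N-a|\le1/d$. Put
\[
n=N/k,\qquad w=u-an.
\]
Since $k$ divides $d!$, the number $n$ is a multiple of $m$. Since $n$ divides
$N$, we have $w\equiv v\pmod n$. Moreover $|w|=n\,|ku/N-a|\le n/d$, which is
(a). The inequality $|z^N-1|\le k\,|z^n-1|$ gives (b) with
$\delta=\varepsilon/d$. Finally, $n\ge N/d$ tends to infinity with $j$.
\end{proof}

\begin{lem} \label{integer}
Let $\alpha$ be a nonzero algebraic number that is not a root of unity, let
$0\ne g\in\Lambda$, and let $v\in\wh{\Z}$. Suppose that $\alpha^n-1$ divides
$g(\alpha^w)$ in $\Z[\alpha^{\pm1}]$ for all integers $n\ge1$ and $w$ with
$w\equiv v\pmod n$. Then $v\in\Z$.
\end{lem}

\begin{proof}
Let $F=\Q(\alpha)$. Let $S$ be the finite set consisting of all embeddings
$F\to\C$ and the primes $\p$ with $|\alpha|_\p\ne1$, and put
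\[
\|y\|=\prod_{\nu\in S}|y|_\nu,\qquad
H=\prod_{\nu\in S}\max(1,|\alpha|_\nu).
\]
Proposition \ref{Kronecker} gives $H>1$. A nonzero $y\in\Z[\alpha^{\pm1}]$ has
$|y|_\nu\le1$ for $\nu\notin S$, so $\|y\|\ge1$ by Proposition \ref{product}.
By the triangle inequality there is a constant $C>1$ with
$\|g(\alpha^w)\|\le C^{|w|+1}$ for all $w\in\Z$. Fix a positive integer $d$
with $C^{1/d}<H$.

The set $W=\{w\in\Z: g(\alpha^w)=0\}$ is finite, because the powers of
$\alpha$ are distinct. Suppose that $v\notin W$. Then there is an $m\ge1$ such
that $v$ is congruent modulo $m$ to no element of $W$. Apply Lemma
\ref{small} to $v$, $m$, $d$ and the set $Z$ of conjugates of $\alpha$ of
modulus $1$, and let $(n,w)$ run through the resulting pairs. Since $m$
divides $n$, we have $w\notin W$. Thus $g(\alpha^w)/(\alpha^n-1)$ is a nonzero
element of $\Z[\alpha^{\pm1}]$, and (a) gives
\begin{equation} \label{upper}
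\|\alpha^n-1\|\le\|g(\alpha^w)\|\le C\cdot(C^{1/d})^n.
\end{equation}

On the other hand, for $\nu\in S$ the ratio
$|\alpha^n-1|_\nu/\max(1,|\alpha|_\nu)^n$ tends to $1$ if $|\alpha|_\nu\ne1$,
and is at least $\delta$ by (b) if $|\alpha|_\nu=1$. So there is a constant
$c>0$ with $\|\alpha^n-1\|\ge cH^n$ for all large $n$ in our sequence. As
$C^{1/d}<H$, this contradicts \eqref{upper}. Hence $v\in W\subset\Z$.
\end{proof}

\begin{rem}
Lemma \ref{integer} belongs to the circle of Skolem's exponential
local-global principle, where divisors of $\alpha^n-1$ are familiar as moduli.
Its statement can be deduced from the rank one case of that principle, proved
by Bartolome, Bilu and Luca \cite{BBL}; see also Schinzel \cite{Schinzel}.
We use neither paper.
\end{rem}

\begin{lem} \label{polynomials}
Let $f,g\in\Lambda$ satisfy $f(1)=1$ and $g(t^{-1})=g(t)\ne0$, and let $v$ be
a unit of $\wh{\Z}$. Suppose that
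\begin{equation} \label{twisted}
f(x)=0\ \Longrightarrow\ g(x^v)=0
\end{equation}
for every unit $x$ of every finite ring. Then $f$ divides $g$ in $\Lambda$.
\end{lem}

\begin{proof}
We first show that, for every unit $x$ of every finite ring,
\begin{equation} \label{untwisted}
f(x)=0\ \Longrightarrow\ g(x)=0.
\end{equation}

\textbf{Case 1.} Some root $\alpha$ of $f$ is not a root of unity. For
$n\ge1$ consider the ring $\Z[\alpha^{\pm1}]/(\alpha^n-1)$. Its additive group
is generated by $1,\alpha,\dots,\alpha^{n-1}$, and it is a torsion group
because $\alpha^n-1$ is invertible in $\Z[\alpha^{\pm1}]\otimes\Q=\Q(\alpha)$.
So this ring is finite. Applying \eqref{twisted} to the class of $\alpha$, we
see that $\alpha^n-1$ divides $g(\alpha^w)$ whenever $w\equiv v\pmod n$. By
Lemma \ref{integer}, $v$ is an integer. It is a unit of $\wh{\Z}$, so
$v=\pm1$. Since $g(t^{-1})=g(t)$, \eqref{untwisted} follows.

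\textbf{Case 2.} Every root of $f$ is a root of unity. As $f(1)=1$, the
polynomial $f$ is primitive, so up to a unit it is a product of cyclotomic
polynomials $\Phi_{m_i}$, possibly empty. Let $f(x)=0$. Choose a positive
integer $w$ with $wv\equiv1$ modulo the order of $x$ and modulo every $m_i$.
Then $w$ is prime to $m_i$, so $\Phi_{m_i}(t)$ divides $\Phi_{m_i}(t^w)$.
Hence $f(t)$ divides $f(t^w)$, and $f(x^w)=0$. Applying \eqref{twisted} to
$x^w$ gives $g(x)=g(x^{wv})=0$. This proves \eqref{untwisted}.

Now multiply $f$ and $g$ by powers of $t$ so that both lie in $\Z[t]$ and
$f(0)\ne0$. Let $b$ be the leading coefficient of $f$, and write $b^eg=qf+r$
with $e\ge0$, $q,r\in\Z[t]$ and $\deg r<\deg f$. For a prime $p\nmid bf(0)$,
the class of $t$ is a unit of the finite ring $\F_p[t]/(f)$. By
\eqref{untwisted}, $r$ vanishes in this ring, so $p$ divides every coefficient
of $r$. There are infinitely many such $p$, so $r=0$. Since $f$ is primitive,
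Gauss's lemma shows that $f$ divides $g$.
\end{proof}

\section{A topological lemma} \label{ssTop}

The next lemma is a one-sided, finite form of Ueki's comparison of Fitting
ideals \cite[Lemma 4.3]{Ueki1}. We prove it with a single metabelian quotient,
in the spirit of the affine representations of Burde \cite{Burde} and de Rham
\cite{deRham}.

\begin{lem} \label{zeros}
Let $\varphi\colon\wh{\pi}_K\surj\wh{\pi}_J$ be a continuous surjective
homomorphism. Then there is a unit $v$ of $\wh{\Z}$ such that
$\Delta_J(x)=0$ implies $\Delta_K(x^v)=0$ for every unit $x$ of every finite
ring $R$.
\end{lem}

\begin{proof}
Let $\lambda\colon\wh{\pi}_J\surj\wh{\Z}$ extend the abelianization map
$\pi_J\surj\Z$, $\mu_J\mapsto1$, and put $v=\lambda(\varphi(\mu_K))$. For each
$n$, the map $\pi_K\to\Z/n\Z$ induced by $\lambda\circ\varphi$ is onto by
density, and its image is generated by the image of $\mu_K$. So $v$ is a unit.

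Suppose that $\Delta_J(x)=0$. We may replace $R$ by the subring generated by
$x$, which contains all powers of $x$. Then $t\mapsto x$ is a surjection
$\Lambda\surj R$. The finite $R$-module $M=A_J\otimes_\Lambda R$ is presented
by the matrix $P_J(x)$, whose determinant is $0$. Form the finite group
\[
G=M\rtimes\langle x\rangle,
\]
where $x$ acts by multiplication. Since
$\pi_J/\pi_J''=A_J\rtimes\langle\mu_J\rangle$, there is a surjection
$\rho\colon\pi_J\surj G$ that sends $\mu_J$ to $x$ and $\pi_J'$ onto $M$. In
particular $G'=M$. The extension $\wh{\rho}\colon\wh{\pi}_J\surj G$, followed
by the projection to $\langle x\rangle$, is the map
$\gamma\mapsto x^{\lambda(\gamma)}$.

Let $\psi\colon\pi_K\to G$ be induced by $\wh{\rho}\circ\varphi$. It is onto
by density, so $\psi(\pi_K')=G'=M$. Also $\psi(\mu_K)$ projects to $x^v$, so
conjugation by $\psi(\mu_K)$ acts on $M$ as multiplication by $x^v$. As $M$ is
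abelian, $\psi$ induces an additive surjection $\theta\colon A_K\surj M$ with
$\theta(ta)=x^v\theta(a)$. The images of the generators of $A_K$ therefore
generate $M$ over $R$ and satisfy the relations with matrix $P_K(x^v)$. By
(F),
\[
\Delta_K(x^v)=\det P_K(x^v)\in(\det P_J(x))R=0. \qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{theorem} and \ref{division}} \label{ssPrf}

\begin{proof}[Proof of Theorem \ref{division}]
By \eqref{normal} and Lemma \ref{zeros}, the polynomials $f=\Delta_J$ and
$g=\Delta_K$ satisfy the hypotheses of Lemma \ref{polynomials}. Hence
$\Delta_J$ divides $\Delta_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem}]
Apply Theorem \ref{division} to an isomorphism and to its inverse. Each of
$\Delta_J$ and $\Delta_K$ divides the other in the integral domain $\Lambda$,
so they differ by a unit.
\end{proof}

The finite groups used in Lemma \ref{zeros} are all metabelian. Both theorems
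therefore hold with pro-metabelian completions in place of profinite
completions, as Ueki observed for Theorem \ref{theorem}.

Case 1 of Lemma \ref{polynomials} also shows that if some root of $\Delta_J$
is not a root of unity, then every continuous surjection
$\wh{\pi}_K\surj\wh{\pi}_J$ sends the homology class of $\mu_K$ to that of
$\mu_J^{\pm1}$. For isomorphisms, this recovers what follows from
\cite[Lemma 4.3]{Ueki1} and \cite[Corollary 1.5]{Hanany}, without
transcendence theory or primitive divisors.

\end{document}
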